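\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{A short proof of murmurations of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booker, Lee, Lowry-Duda, Seymour-Howell and Zubrilina determined the murmuration of level $1$ Maass forms in the eigenvalue aspect. We derive their theorem from the Kuznetsov formula, with no class numbers and no circle method. The proof allows shorter spectral windows and does not need GRH for the $L$-functions of Maass forms.
\end{abstract}

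\maketitle

\section{Introduction}

The correlation between root numbers and Dirichlet coefficients known as a murmuration was found experimentally by He, Lee, Oliver and Pozdnyakov~\cite{HLOP}. For holomorphic forms it was established by Zubrilina~\cite{Zub} in the level aspect and by Bober, Booker, Lee and Lowry-Duda~\cite{BBLLD} in the weight aspect. Booker, Lee, Lowry-Duda, Seymour-Howell and Zubrilina~\cite{Maass} then treated Maass forms of level $1$. Their limiting distribution consists of point masses at squares of rationals, which they extract from a sum of class numbers by the circle method. Here we give a proof in which the point masses are read off directly from the terms of a trace formula.

Let $f_j$ run over a Hecke eigenbasis of the Maass cusp forms of weight $0$ and level $1$. Write $\frac14+r_j^2$, with $r_j>0$, for the Laplace eigenvalue of $f_j$, $a_j(n)$ for its Hecke eigenvalues, and $\epsilon_j=\pm1$ for its parity. Let $N=\mathcal N(R)$ be the analytic conductor at spectral parameter $R$, as in \cite[(1.1)]{Maass}. We use only that
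\begin{equation}\label{e:N}
4\pi^2N=R^2+O(1).
\end{equation}
The letter $p$ always denotes a prime.

\begin{theorem}\label{mainthm}
Assume GRH for Dirichlet $L$-functions. Fix $\delta>0$ and a compact interval $E\subset[0,\infty)$ of length $|E|>0$. If $R\to\infty$ with $H\ge R^{\frac34+\delta}$ and $H/R\to0$, then
\begin{equation}\label{e:main}
\frac{\sum_{p/N\in E}\log p\sum_{|r_j-R|\le H}\epsilon_ja_j(p)}
{\sum_{p/N\in E}\log p\sum_{|r_j-R|\le H}1}
=\frac1{\sqrt N}\left(\frac{\nu(E)}{|E|}+o(1)\right),
\end{equation}
where
\[
\nu(E)=\frac1{\zeta(2)}\sideset{}{^*}\sum_{\substack{a,q\ge1,\ (a,q)=1\\ q^2/a^2\in E}}
\frac{\mu(q)^2}{\phi(q)^2\sigma(q)}\Bigl(\frac qa\Bigr)^3
\]
and the star gives weight $\frac12$ to a term lying at an endpoint of $E$.
\end{theorem}

This contains \cite[Theorem 1.1]{Maass}, which asserts \eqref{e:main} for $R^{\frac56+\delta}<H<R^{1-\delta}$ under the further assumption of GRH for every $L(s,f_j)$. (A proof of GRH for Dirichlet $L$-functions has recently been announced; see the remark closing \cite[\S2]{Tom}. We do not rely on it.)

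The proof in \cite{Maass} starts from Str\"ombergsson's explicit Selberg trace formula. It imports from \cite[\S\S4--5]{BBLLD} the average of quadratic $L$-values over primes and an asymptotic formula for additive twists of that average, and ends with a dissection into major and minor arcs. None of these steps occurs below, and we use no result from either paper.

We start instead from the opposite-sign Kuznetsov formula. It contains the sign $\epsilon_j$, and its Bessel transform is close to the identity. It also weights $f_j$ by $1/L(1,\sym^2f_j)$, and we cancel this weight with the short sum $\zeta(2)\sum_{m\le\sqrt R}a_j(m^2)/m$. The errors from doing so and from smoothing the window are bounded together, by the Cauchy--Schwarz inequality and the spectral large sieve. On the geometric side, the Kloosterman sum $S(m^2,-p;c)$ then appears only when $p/N$ is close to $c^2/m^2$. Its mean over primes is, up to a factor $\mu(c)/\phi(c)$, a Ramanujan sum. Each pair $(m,c)$ thus gives one point mass, and the masses add up to $\nu$ by dominated convergence.

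The closest earlier work of this kind concerns holomorphic forms. Iwaniec, Luo and Sarnak~\cite{ILS} averaged the Kloosterman sums of the Petersson formula over primes. Sarnak~\cite{Sar} observed that their computation contains a murmuration for harmonically weighted averages, with masses at the squares of squarefree integers; see Remark~(4) in the introduction of \cite{BBLLD}. This corresponds to our term $m=1$. Kuan and Lesesvre~\cite{KL} also use the Petersson formula, keeping the harmonic weights and a smooth cutoff. Removing harmonic weights by a short Dirichlet polynomial and a mean value estimate is a method of Kowalski and Michel~\cite{KM}; see also \cite{ILS} and, for Maass forms, \cite{Luo}. Our treatment of the Bessel transform is standard as well (compare \cite{JM}). What we add is the observation that these tools recover the unweighted theorem, with its sharp cutoffs and its exact measure $\nu$.

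Throughout, $R$ is large, $H$ is as in Theorem~\ref{mainthm}, and $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $E$, $\eps$ and fixed cutoff functions.

\section{Kuznetsov Trace Formula}\label{sec:KTF}

We first state the classical results that we need. The function
\[
L(s,\sym^2f_j)=\zeta(2s)\sum_{m\ge1}a_j(m^2)m^{-s}
\]
is entire \cite{GJ}, is positive at $s=1$, and satisfies the convexity bound
\begin{equation}\label{e:convex}
L(s,\sym^2f_j)\ll\bigl(r_j^2|s|^3\bigr)^{\frac12\max(1-\Re s,\,0)+\eps}
\qquad(\Re s\ge\tfrac12).
\end{equation}
(To the right of $\Re s=1$ this comes from the bound $\sum_{n\le x}a_j(n)^2\ll r_j^\eps x$ of \cite[Lemma~1]{Iwa}. The functional equation and the Phragm\'en--Lindel\"of principle give the rest.) We also use the bound $1/\zeta(s)\ll\log(2+|s|)$ for $\Re s\ge1$ \cite[Theorem 6.7]{MV}, and Weyl's law \cite[Theorem 2]{Ris} in the form
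\begin{equation}\label{e:Weyl}
\#\{j:r_j\le T\}=\frac{T^2}{12}+O(T\log T)\qquad(T\ge2).
\end{equation}

It is convenient to let $f$ range over both the cusp forms and the Eisenstein series $\mathcal E_r$, $r\in\RR$. For $f=f_j$ we write $r_f,\epsilon_f,a_f$ for $r_j,\epsilon_j,a_j$. For $f=\mathcal E_r$ we put $r_f=r$, $\epsilon_f=1$ and $a_f(n)=\sum_{bd=n}(b/d)^{ir}$. Define a positive measure $df$ by
\[
\int A(f)\,df=\sum_j\frac{A(f_j)}{L(1,\sym^2f_j)}
+\frac1{2\pi}\int_\RR\frac{A(\mathcal E_r)}{|\zeta(1+2ir)|^2}\,dr,
\]
and let $S(m,n;c)=\sum_{x\bar x\equiv1\ (\mathrm{mod}\ c)}e^{2\pi i(mx+n\bar x)/c}$ be the Kloosterman sum.

\begin{theorem}[Kuznetsov formula, {\cite[Theorem 2.5]{Mot}}]\label{thm:kuz}
Let $w$ be a smooth, compactly supported function on $(0,\infty)$, and put
\begin{equation}\label{e:F}
F(r)=\frac4\pi\cosh(\pi r)\int_0^\infty K_{2ir}(2y)\,w(y)\,dy.
\end{equation}
Then for all integers $m,n\ge1$,
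\[
\int\epsilon_fa_f(m)a_f(n)F(r_f)\,df
=\frac1\pi\sum_{c\ge1}\frac{S(m,-n;c)}c\,y_c\,w(y_c),
\qquad y_c=\frac{2\pi\sqrt{mn}}c.
\]
\end{theorem}

In the notation of \cite{Mot}, the test function is given by $\varphi(2y)=yw(y)/\pi$, its transform is $F/2$, and the spectral weights are $\alpha_j=2/L(1,\sym^2f_j)$.

\begin{theorem}[Spectral large sieve, {\cite[Theorem 2]{DI}}]\label{thm:sieve}
For $T,X\ge1$ and complex numbers $b_n$,
\[
\int_{|r_f|\le T}\Bigl|\sum_{n\le X}b_na_f(n)\Bigr|^2df
\ll X^\eps(T^2+X)\sum_{n\le X}|b_n|^2.
\]
In particular, the set $|r_f|\le T$ has measure $O(T^2)$.
\end{theorem}

\subsection{Choice of test function}

Fix a smooth even function $W\ge0$ with support in $[-1,1]$ and integral $1$. Let $I=[R-H,R+H]$, and let $w$ be the convolution of $\one_I+\one_{-I}$ with $R^{-1/2}W(y/\sqrt R)$. Then $w$ is even, $0\le w\le1$, and $w$ is supported in $R/2\le|y|\le2R$. On $(0,\infty)$ it has total variation at most $2$, and it equals $\one_I$ except within $\sqrt R$ of the endpoints of $I$. From now on $F$ is the transform \eqref{e:F} of this $w$, and
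\[
\rho(r)=(1+|r|/R)^{-3}.
\]

\begin{lemma}\label{lem:F}
For real $r$ we have $F(r)=w(r)+O\bigl(R^{-1/4}\rho(r)\bigr)$.
\end{lemma}

\begin{proof}
By \cite[10.32.7]{DLMF},
\[
\cosh(\pi r)K_{2ir}(2y)=\int_0^\infty\cos(2y\sinh u)\cos(2ru)\,du.
\]
For fixed $r$, an integration by parts shows that this integral converges uniformly for $y\in[R/2,2R]$. We may therefore insert it in \eqref{e:F} and integrate over $y$ first. With $\widehat w(\xi)=\int_\RR w(y)e^{-i\xi y}\,dy$, this gives the first of the formulas
\begin{equation}\label{e:two}
F(r)=\frac1\pi\int_\RR\widehat w(2\sinh u)e^{2iru}\,du,
\qquad
w(r)=\frac1\pi\int_\RR\widehat w(2u)e^{2iru}\,du.
\end{equation}
The second is Fourier inversion. Now $\widehat w(\xi)=4\cos(R\xi)\frac{\sin H\xi}{\xi}\widehat W(\sqrt R\,\xi)$. The $k$th derivative of $\frac{\sin H\xi}\xi$ is $O(H^{k+1})$, and the first is also $O(H/|\xi|)$. Hence, for fixed $k,A\ge0$,
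\begin{equation}\label{e:what}
\widehat w^{(k)}(\xi)\ll_{k,A}\frac{R^{k+1}}{(1+\sqrt R|\xi|)^{A}},
\qquad
\widehat w'(\xi)\ll\frac{R}{|\xi|(1+\sqrt R|\xi|)^4}.
\end{equation}
Subtract the integrals in \eqref{e:two}. For $|u|\le1$ use $\sinh u=u+O(|u|^3)$ and the second bound in \eqref{e:what}, and for $|u|>1$ use the first. We get
\[
F(r)-w(r)\ll\int_0^1\frac{Ru^2\,du}{(1+\sqrt Ru)^4}+\int_1^\infty\frac{R\,du}{(\sqrt Ru)^4}\ll R^{-1/2},
\]
which proves the lemma for $|r|\le R^{13/12}$. For larger $|r|$ we have $w(r)=0$. By \eqref{e:what}, the $18$th derivative of $\widehat w(2\sinh u)$ is $O(R^{19}/\cosh u)$, so integration by parts gives $F(r)\ll R(R/|r|)^{18}\le R^{-1/4}(R/|r|)^3$ in this range.
\end{proof}

\subsection{Removing the harmonic weights}

Put $L(f_j)=L(1,\sym^2f_j)$ and $L(\mathcal E_r)=0$, so that $L(f)\,df$ is the counting measure on the cusp forms. We approximate $L(f)$ by
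\[
D(f)=\zeta(2)\sum_{m\le\sqrt R}\frac{a_f(m^2)}m.
\]

\begin{lemma}\label{lem:LD}
We have $\int_{|r_f|\le2R}|L(f)-D(f)|^2\,df\ll R^{3/2+\eps}$.
\end{lemma}

\begin{proof}
The divisor bound gives $D(\mathcal E_r)\ll R^\eps$, so the Eisenstein series contribute $O(R^{1+\eps})$.

For the cusp forms, fix a smooth function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Its Mellin transform $\widetilde V(s)$ decays rapidly in vertical strips, and its only pole is a simple one at $s=0$ with residue $1$. Let $Y=R^{3/2}$ and $r_j\le2R$. Moving the contour to $\Re s=-\frac12$ and using \eqref{e:convex}, we find
\[
\sum_{m\ge1}\frac{a_j(m^2)}mV\Bigl(\frac mY\Bigr)
=\frac1{2\pi i}\int_{(2)}\frac{L(1+s,\sym^2f_j)}{\zeta(2+2s)}\widetilde V(s)Y^s\,ds
=\frac{L(f_j)}{\zeta(2)}+O\bigl(R^{1/2+\eps}Y^{-1/2}\bigr).
\]
Therefore
\[
L(f_j)-D(f_j)=\zeta(2)\sum_{\sqrt R<m\le2Y}\frac{a_j(m^2)}mV\Bigl(\frac mY\Bigr)+O(R^{-1/4+\eps}).
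\]
The square of the error term has integral $O(R^2\cdot R^{-1/2+\eps})$. Split the sum into $O(\log R)$ blocks $M<m\le2M$ with $\sqrt R\le M\le2R^{3/2}$. By Theorem~\ref{thm:sieve} with $X=4M^2$, the square of each block has integral $\ll R^\eps(R^2+M^2)/M\ll R^{3/2+\eps}$.
\end{proof}

Let $\Sigma$ denote the numerator in \eqref{e:main}, and put $P(f)=\sum_{p/N\in E}a_f(p)\log p$.

\begin{lemma}\label{lem:spectral}
We have $\Sigma=\int\epsilon_fP(f)D(f)F(r_f)\,df+O(R^{11/4+\eps})$.
\end{lemma}

\begin{proof}
We regard $\one_I$, $w$, $F$ and $\rho$ as functions of $f$ through $r_f$. Summing Theorem~\ref{thm:sieve} over $T=2^kR$, $k\ge0$, with weights $2^{-3k}$ gives
\begin{equation}\label{e:norms}
\int|P|^2\rho\,df\ll R^{4+\eps},\qquad\int|D|^2\rho\,df\ll R^{2+\eps}.
\end{equation}
By definition $\Sigma=\int\epsilon_fP\,\one_IL\,df$, and
\[
\one_IL-FD=(\one_I-w)L+w(L-D)+(w-F)D.
\]
The first two terms on the right are supported in $|r_f|\le2R$, where $\rho\gg1$, and each has square integral $O(R^{3/2+\eps})$. Indeed, the first is nonzero at only $O(R^{3/2})$ cusp forms by \eqref{e:Weyl}, each of which contributes at most $L(f_j)\ll R^\eps$ by \eqref{e:convex}. The second is covered by Lemma~\ref{lem:LD}. By the Cauchy--Schwarz inequality and \eqref{e:norms}, their integrals against $\epsilon_fP$ are $O(R^{2+\eps}\cdot R^{3/4})$. By Lemma~\ref{lem:F} and \eqref{e:norms}, the third term contributes
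\[
\ll R^{-1/4}\int|PD|\,\rho\,df\ll R^{-1/4}\cdot R^{3+\eps}.\qedhere
\]
\end{proof}

\section{Kloosterman Sum Averaging}\label{sec:averaging}

We now pass to the geometric side and sum over primes. The following lemma, a crude form of an estimate in \cite[\S6]{ILS}, is the only place where GRH enters.

\begin{lemma}\label{lem:primes}
Assume GRH for Dirichlet $L$-functions. Uniformly for integers $n,c\ge1$ and real $x\ge2$,
\[
\sum_{p\le x}S(n,-p;c)\log p=\frac{\mu(c)S(n,0;c)}{\phi(c)}\,x+O\bigl(c^{3/2}\sqrt x\log^2x\bigr).
\]
\end{lemma}

\begin{proof}
For every residue class $b$ modulo $c$,
\[
\sum_{\substack{p\le x\\p\equiv b\ (\mathrm{mod}\ c)}}\log p=\one_{(b,c)=1}\frac x{\phi(c)}+O(\sqrt x\log^2x).
\]
This is \cite[Corollary 13.8]{MV} if $(b,c)=1$, and otherwise the sum has at most one term. Multiply by $S(n,-b;c)$ and sum over $b$. Opening the Kloosterman sum gives $\sum_{(b,c)=1}S(n,-b;c)=\mu(c)S(n,0;c)$. Orthogonality gives $\sum_b|S(n,-b;c)|^2=c\phi(c)$, so that $\sum_b|S(n,-b;c)|\le c^{3/2}$.
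\end{proof}

Put $C=3\sqrt{\max E}$, and define
\[
\gamma(m,c)=\frac{c\,\mu(c)S(m^2,0;c)}{m^3\phi(c)},
\qquad
J(v)=\frac1{2R^2H}\int_0^\infty\one_E\Bigl(\frac{vy^2}{4\pi^2N}\Bigr)y^2w(y)\,dy.
\]

\begin{lemma}\label{lem:geometric}
Assume GRH for Dirichlet $L$-functions. Then
\[
\Sigma=\frac{R^2H}{6\pi}\sum_{m\le\sqrt R}\ \sum_{c\le Cm}\gamma(m,c)\,J\Bigl(\frac{c^2}{m^2}\Bigr)+O(R^{11/4+\eps}).
\]
\end{lemma}

\begin{proof}
Expand $P$ and $D$ in Lemma~\ref{lem:spectral} and apply Theorem~\ref{thm:kuz}. This gives
\begin{equation}\label{e:geom}
\Sigma=\frac{\zeta(2)}\pi\sum_{m\le\sqrt R}\sum_{c\ge1}\frac1{mc}\sum_pS(m^2,-p;c)\,\Phi_{m,c}(p)\log p+O(R^{11/4+\eps}),
\end{equation}
where
\[
\Phi_{m,c}(x)=\one_E(x/N)\,y\,w(y),\qquad y=\frac{2\pi m\sqrt x}c.
\]
Since $w(y)\ne0$ forces $R/2\le y\le2R$, the function $\Phi_{m,c}$ vanishes identically unless $c\le Cm$. It is supported in $2\le x\ll R^2$, and its maximum and total variation are $O(R)$. By Lemma~\ref{lem:primes} and partial summation, the sum over $p$ in \eqref{e:geom} is
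\[
\frac{\mu(c)S(m^2,0;c)}{\phi(c)}\int_0^\infty\Phi_{m,c}(x)\,dx+O(c^{3/2}R^{2+\eps}).
\]
These errors contribute $\ll R^{2+\eps}\sum_{m\le\sqrt R}m^{-1}\sum_{c\le Cm}c^{1/2}\ll R^{11/4+\eps}$ to $\Sigma$. Finally, the substitution $x=(cy/2\pi m)^2$ gives
\[
\int_0^\infty\Phi_{m,c}(x)\,dx=\frac{c^2R^2H}{\pi^2m^2}J\Bigl(\frac{c^2}{m^2}\Bigr),
\]
and $\zeta(2)/\pi^3=1/(6\pi)$.
\end{proof}

\section{Point Masses}\label{sec:masses}

It remains to identify $\nu$ with the sum of the masses $\gamma(m,c)$ placed at the points $c^2/m^2$, and to let $R\to\infty$.

\begin{lemma}\label{lem:masses}
The series $\sum_{m\ge1}\sum_{c\le Cm}|\gamma(m,c)|$ converges, and
\[
\sideset{}{^*}\sum_{\substack{m,c\ge1\\c^2/m^2\in E}}\gamma(m,c)=\nu(E).
\]
\end{lemma}

\begin{proof}
Write $m=ad$ and $c=qd$ with $(a,q)=1$. Only squarefree $c$ contribute. For these $(d,q)=1$, and the Ramanujan sum is $S(m^2,0;c)=\prod_{p\mid c}(p\one_{p\mid m}-1)=\mu(q)\phi(d)$. So in all cases
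\[
\gamma(ad,qd)=\frac{\mu(q)^2q}{\phi(q)a^3}\cdot\frac{\mu(d)}{d^2}\one_{(d,q)=1}.
\]
The series of absolute values is therefore
\[
\ll\sum_{q\ge1}\frac q{\phi(q)}\sum_{a\ge q/C}\frac1{a^3}\ll\sum_{q\ge1}\frac1{q\phi(q)}<\infty.
\]
The identity follows on summing over $d$, since for squarefree $q$,
\[
\sum_{(d,q)=1}\frac{\mu(d)}{d^2}=\frac1{\zeta(2)}\prod_{p\mid q}\frac{p^2}{p^2-1}=\frac{q^2}{\zeta(2)\phi(q)\sigma(q)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Substituting $y=R+Ht$ in the definition of $J$, we have
\[
J(v)=\frac12\int_{-2}^2\one_E\Bigl(v\,\frac{(R+Ht)^2}{4\pi^2N}\Bigr)\Bigl(1+\frac{Ht}R\Bigr)^2w(R+Ht)\,dt.
\]
In particular, $J$ is bounded uniformly in $v$ and $R$. Fix $t\ne0,\pm1$. Since $\sqrt R=o(H)$, we have $w(R+Ht)\to\one_{[-1,1]}(t)$. By \eqref{e:N} and $H=o(R)$, the ratio $(R+Ht)^2/(4\pi^2N)$ tends to $1$, strictly from above if $t>0$ and strictly from below if $t<0$. Hence, for fixed $v>0$, $J(v)$ tends to $1$, $\frac12$ or $0$ according as $v$ is an interior point of $E$, an endpoint of $E$, or outside $E$.

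By Lemma~\ref{lem:masses} and dominated convergence, the double sum in Lemma~\ref{lem:geometric} tends to $\nu(E)$. Taking $\eps<\delta$, so that $R^{11/4+\eps}=o(R^2H)$, we obtain
\[
\Sigma=\frac{R^2H}{6\pi}\bigl(\nu(E)+o(1)\bigr).
\]
By the prime number theorem and \eqref{e:Weyl}, the denominator in \eqref{e:main} is asymptotic to $N|E|\cdot RH/3$. The quotient is thus
\[
\frac R{2\pi N}\left(\frac{\nu(E)}{|E|}+o(1)\right),
\]
and $R/(2\pi N)\sim1/\sqrt N$ by \eqref{e:N}.
\end{proof}

\end{document}
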